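\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\vfi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Obstructions to H\"older conformal immersions]{The Chern--Simons obstructions for $C^{1,\alpha}$ conformal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Riemannian manifold which is conformally immersed as a Euclidean hypersurface of class $C^{1,\alpha}$, $\alpha>2/3$, has vanishing first Pontryagin form and, if it is closed, oriented and three-dimensional, vanishing Chern--Simons invariant. For small $\alpha$ both conclusions are false.
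\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the problem of immersing a Riemannian manifold of dimension $n\geq3$ conformally in Euclidean space. Chern and Simons \cite{CS} found that smooth solutions are obstructed by certain characteristic forms and by the secondary invariants attached to them. Their best known example is the round projective space $\Rr P^3$, which is locally conformally flat and immerses in $\Rr^4$, but has no smooth conformal immersion there. In the class $C^1$ these obstructions disappear, since by the theorem of Nash and Kuiper \cite{N,K} any immersion of a closed manifold in positive codimension can be replaced by an isometric one. The same is true in $C^{1,\alpha}$ for small $\alpha>0$, see \cite{CDS,CaS}, and \cite{I} for recent progress on the local problem.

It is therefore natural to ask whether the obstructions of Chern and Simons are still present in $C^{1,\alpha}$ for some $\alpha<1$. For \emph{isometric} immersions, the search for the exponent at which flexibility gives way to rigidity is a well-known problem, surveyed in \cite{DS}. Borisov \cite{B} proved rigidity of positively curved surfaces for $\alpha>2/3$, and Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} gave a short proof. Behr and Olbermann \cite{BO} treated hypersurfaces of even dimension $n$ with positive Pfaffian, for $\alpha>n/(n+1)$. Related results are in \cite{DI,P,NN}. These works start from information on the induced metric or on its curvature. For a conformal immersion neither is available: the induced metric contains an unknown factor, which is a priori only H\"older continuous. We have not found the conformal question treated in the literature.

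Theorem~1, stated in Section~4, answers the question affirmatively. For hypersurfaces, the Chern--Simons invariant and the first Pontryagin form remain obstructions for all $\alpha>2/3$, with no assumption on the curvature. In higher codimension, each inverse Pontryagin form remains an obstruction above an explicit exponent. It follows that a generic metric on a closed oriented three-manifold has $C^{1,\alpha}$ conformal immersions in $\Rr^4$ when $\alpha$ is small, and none when $\alpha>2/3$. We also show that for $\alpha>1/2$ the conformal factor is of class $C^{1,2\alpha-1}$.

As in \cite{CDS}, we regularize the immersion and control the error in the metric by the commutator estimate of Constantin, E and Titi \cite{CET}. The resulting error in the Chern--Simons invariant is quartic, and a direct estimate removes it only for $\alpha>3/4$. Our main observation is that the quartic density, multiplied by the unit normal, is a sum of exact forms and of lower order terms. It can then be tested against the normal at all intermediate scales, which brings the exponent down to $2/3$. The summation over scales is in the manner of Young \cite{Y}, and of the reconstruction theorem of Hairer \cite{Ha}. We do not determine the optimal exponent: we do not know whether the obstructions hold for $\alpha=2/3$, or for some smaller values.

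\section{Smooth conformal immersions}

\subsection{The structure equations}
Let $f:M^n\to\Rr^{n+1}$ be a smooth immersion with unit normal $N$. We write $\la\cdot,\cdot\ra$ both for the Euclidean product and for the induced metric, $\nabla$ for the Levi-Civita connection of the latter, and $F$ for its curvature. The identity $I$ of $TM$ and the shape operator $h$, defined by $dN=df(h)$, are regarded as $TM$-valued $1$-forms. For vector-valued forms we put $\la Z\wedge Z'\ra=Z_j\wedge Z'^j$. Then
\begin{equation}\label{gc}
d^\nabla I=0,\qquad \la I\wedge h\ra=0,\qquad d^\nabla h=0,\qquad F^i{}_j=h^i\wedge h_j,
\end{equation}
the last two relations being the equations of Codazzi and Gauss. Since $\la h\wedge h\ra=0$, we have $F\wedge h=0$. For any $TM$-valued form $Z$,
\begin{equation}\label{gf}
d\big(df(Z)\big)=df(d^\nabla Z)-\la h\wedge Z\ra N .
\end{equation}

\subsection{Changes of metric}
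Let $\nabla^0=\nabla-\theta$ be the Levi-Civita connection of a second metric $g^0$, with curvature $F^0$. Both connections are torsion-free, and so
\begin{equation}\label{th}
\theta\wedge I=0,\qquad d^\nabla\theta=F-F^0+\theta\wedge\theta .
\end{equation}
Moreover $\tr(F\wedge F)-\tr(F^0\wedge F^0)=dT$, where
\begin{equation}\label{T}
T=\tr\Big(\theta\wedge F+\theta\wedge F^0-\frac13\,\theta\wedge\theta\wedge\theta\Big).
\end{equation}
More generally, if $Q$ is an invariant polynomial of degree $m$, then $Q(F)-Q(F^0)=dT_Q$, where
\begin{equation}\label{TQ}
T_Q=m\int_0^1Q(\theta,F_t,\dots,F_t)\,dt,\qquad F_t=(1-t)F^0+tF-t(1-t)\,\theta\wedge\theta .
\end{equation}

Suppose that $g^0=e^{2\vfi}g$, and let $\xi$ be the gradient of $\vfi$ with respect to $g^0$. The usual formula for the curvature of a conformal metric can be written as
\begin{equation}\label{conf}
F^0X=-I\wedge g^0(\nabla^0\xi,X)-\nabla^0\xi\wedge g^0(I,X)+SX\qquad\text{for all }X\in TM.
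\end{equation}
Here $S$ is a $2$-form with values in $\operatorname{End}(TM)$, whose coefficients are smooth functions of $(x,\vfi(x),d\vfi(x))$, determined by $g$.

\subsection{The obstructions}
Let $P_i(g)$ be the Pontryagin forms of a smooth metric $g$, so that $P_1=-\frac{1}{8\pi^2}\tr(F\wedge F)$. The inverse Pontryagin forms are defined by
\[(1+P_1+P_2+\cdots)\wedge(1+P_1^\perp+P_2^\perp+\cdots)=1.\]
Thus $P_i^\perp$ is an invariant polynomial of degree $2i$ in the curvature, and $P_1^\perp=-P_1$. If $M$ is closed, oriented and three-dimensional, its \emph{Chern--Simons invariant} is
\[
\Phi(g)=-\frac1{16\pi^2}\int_M\tr\Big(\omega\wedge d\omega+\frac23\,\omega\wedge\omega\wedge\omega\Big)\in\Rr/\Zz,
\]
where $\omega$ is the matrix of the Levi-Civita connection in any global oriented frame. The invariants of the two metrics in Section~2.2 differ by $-\frac1{16\pi^2}\int_MT$.

We shall use the following results of \cite[Sections 4--6]{CS}.
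\begin{itemize}
\item[(A)] $P_i^\perp(g)$ and $\Phi(g)$ depend only on the conformal class of $g$.
\item[(B)] If $g$ is induced by a smooth immersion in $\Rr^{n+k}$, then $P_i^\perp(g)=0$ whenever $2i>k$. If $n=3$, $k=1$ and $M$ is closed and oriented, then $\Phi(g)=0$.
\item[(C)] The critical points of $\Phi$ are exactly the locally conformally flat metrics.
\item[(D)] For the round metric on $\Rr P^3$, $\Phi=1/2$.
\end{itemize}

\section{H\"older conformal immersions}

\subsection{The definition}
From now on $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq3$. A map $u\in C^{1,\alpha}_{\rm loc}(M,\Rr^{n+k})$ is a \emph{conformal immersion} if
\begin{equation}\label{ci}
\la du(X),du(X')\ra=e^{2\vfi}g(X,X')\qquad\text{for all tangent vectors }X,X',
\end{equation}
for some function $\vfi:M\to\Rr$. Taking the trace shows that $\vfi\in C^{0,\alpha}_{\rm loc}(M)$. The second fundamental form of $u$ is only a distribution, and the proof of (B), which multiplies it by itself several times, does not apply.

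\subsection{Existence for small exponents}
By \cite{CaS}, if $M$ is closed, then any strictly short immersion of $(M,g)$ in $\Rr^{n+1}$ is a uniform limit of isometric immersions of class $C^{1,\alpha}$, for every $\alpha<1/(n^2+n+1)$. The same holds for sufficiently small balls in any $M$, by \cite{CDS}. A closed oriented three-manifold is parallelizable, so it immerses in $\Rr^4$ by \cite{Hi}, and any immersion becomes strictly short after scaling. Hence every metric on such a manifold has conformal immersions in $\Rr^4$ of class $C^{1,\alpha}$ for all $\alpha<1/13$.

\section{The persistence of the obstructions}

The model for what follows is the rigidity theorem of \cite{B,CDS}:

\emph{Let $\alpha>2/3$, and let $g$ be a smooth metric of positive curvature on $S^2$. Then the image of any $C^{1,\alpha}$ isometric immersion of $(S^2,g)$ in $\Rr^3$ bounds a convex body.}

Our result holds in the same range of exponents, but only the conformal class is prescribed, and the curvature is arbitrary.

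\begin{theorem}\label{main}
Let $n\geq3$, $\alpha\in(1/2,1)$, and let $u\in C^{1,\alpha}_{\rm loc}(M,\Rr^{n+k})$ satisfy \eqref{ci}. Then:
\begin{itemize}
\item[(i)] $\vfi\in C^{1,2\alpha-1}_{\rm loc}(M)$;
\item[(ii)] if $2i>k$ and $\alpha>1-\frac1{4i}$, then $P_i^\perp(g)=0$;
\item[(iii)] if $k=1$ and $\alpha>2/3$, then $P_1(g)=0$;
\item[(iv)] if $k=1$, $\alpha>2/3$, and $M$ is closed, oriented and three-dimensional, then $\Phi(g)=0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha>2/3$. The round $\Rr P^3$ has no $C^{1,\alpha}$ conformal immersion in $\Rr^4$, and no open subset of $\mathbb CP^2$, with the Fubini--Study metric, has one in $\Rr^5$. On every closed oriented three-manifold there is a $C^\infty$-open and dense set of metrics with no $C^{1,\alpha}$ conformal immersion in $\Rr^4$.
\end{corollary}

We first collect what we need about regularization. The norm of $C^{j,a}$ is denoted by $\|\cdot\|_{j+a}$, and that of $C^j$ by $\|\cdot\|_j$. All norms are taken on fixed compact sets, which may shrink slightly from the right-hand side of an estimate to the left. Constants in $\lesssim$ and $O(\cdot)$ never depend on the regularization parameters, and $O(\cdot)$ refers to the supremum norm.

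Let $\varrho\geq0$ be an even smooth function, supported in the unit ball, with integral $1$. Put $\varrho_\eps(x)=\eps^{-n}\varrho(x/\eps)$ and, in a chart, $f^\eps=f*\varrho_\eps$. Near a compact subset of a manifold we use the operator
\[J_\eps f=\sum_a\zeta_a\,f^{\eps,a},\]
where $(\zeta_a)$ is a finite partition of unity subordinate to charts, and $f^{\eps,a}$ is the regularization in the $a$th chart. Tensors are regularized componentwise in each chart. If $f\in C^s$, with $s\in(0,1)\cup(1,2)$, then for integers $j\geq 0$ one has the standard estimates
\begin{equation}\label{std}
\|J_\eps f\|_s\lesssim\|f\|_s,\quad
\|J_\eps f-f\|_j\lesssim\eps^{s-j}\|f\|_s\ \ (j<s),\quad
\|J_\eps f\|_j\lesssim\eps^{s-j}\|f\|_s\ \ (j>s),
\end{equation}
and the same estimates for $f^\eps$. Part (i) of the next lemma is the commutator estimate of \cite{CET}, in the form used in \cite{CDS}, and part (iii) is a form of Young's inequality \cite{Y}.

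\begin{lemma}\label{reg}
\begin{itemize}
\item[(i)] If $f_1\in C^{0,a}$ and $f_2\in C^{0,b}$, with $a,b\in(0,1]$, then
\[\|(f_1f_2)^\eps-f_1^\eps f_2^\eps\|_j\lesssim\eps^{a+b-j}\qquad\text{for all integers }j\geq0.\]
\item[(ii)] If $f$ is continuous, $\gamma\in(0,1)$ and $\partial^2f^\eps=O(\eps^{\gamma-1})$, then $f\in C^{1,\gamma}_{\rm loc}$.
\item[(iii)] Let $\Sigma$ be a closed oriented three-manifold, and let $a,b\in(0,1)$ with $a+b>1$. For any smooth $2$-form $G$ and function $f$ on $\Sigma$,
\[\Big|\int_\Sigma G\wedge df\Big|\lesssim\|G\|_a\|f\|_b.\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The commutator does not change when constants are added to $f_1$ and $f_2$. To estimate it at $x$, we may therefore assume that $f_1(x)=f_2(x)=0$. Then $|f_1|\lesssim\eps^a$ and $|f_2|\lesssim\eps^b$ on $B_\eps(x)$, and each derivative, falling on the kernel, costs a factor $\eps^{-1}$.

(ii) Let $f_\eps=f*\varrho_\eps*\varrho_\eps$. Then
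\[f_\eps-f_{\eps/2}=(f^\eps+f^{\eps/2})*(\varrho_\eps-\varrho_{\eps/2}),\]
and the last kernel has integral zero. Hence $\partial(f_\eps-f_{\eps/2})=O(\eps^\gamma)$ and $\partial^2(f_\eps-f_{\eps/2})=O(\eps^{\gamma-1})$. Summing over dyadic $\eps$, we see that $\partial f$ exists and that its increments over a distance $r$ are bounded by a multiple of $\sum_\eps\min(\eps^\gamma,r\eps^{\gamma-1})\lesssim r^\gamma$.

(iii) Let $A(t)=\int_\Sigma J_tG\wedge dJ_tf$. By Stokes' theorem,
\[A(t/2)-A(t)=\int_\Sigma(J_{t/2}G-J_tG)\wedge dJ_{t/2}f-\int_\Sigma(J_{t/2}f-J_tf)\,dJ_tG.\]
By \eqref{std} this is $O(t^{a+b-1}\|G\|_a\|f\|_b)$, and we sum over dyadic $t$.
\end{proof}

\begin{lemma}\label{factor}
Under the assumptions of Theorem~\ref{main}, $\vfi\in C^{1,2\alpha-1}_{\rm loc}(M)$.
\end{lemma}

\begin{proof}
We work in a chart, and put $\lambda=e^{2\vfi}$. For small $\eps$ the map $u^\eps$ is an immersion, and its induced metric $G$ is uniformly positive. Since $\|u^\eps\|_2\lesssim\eps^{\alpha-1}$, we have $\partial G=O(\eps^{\alpha-1})$, and the Gauss equation shows that the curvature tensor of $G$ is $O(\eps^{2\alpha-2})$. The terms of this tensor which are quadratic in $\partial G$ satisfy the same bound. Therefore
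\begin{equation}\label{lin}
\partial_j\partial_lG_{im}+\partial_i\partial_mG_{jl}-\partial_i\partial_lG_{jm}-\partial_j\partial_mG_{il}=O(\eps^{2\alpha-2}).
\end{equation}
By Lemma~\ref{reg}(i) and \eqref{ci},
\[\|G-(\lambda g)^\eps\|_2\lesssim\eps^{2\alpha-2},\qquad\|(\lambda g)^\eps-\lambda^\eps g^\eps\|_2\lesssim\eps^{\alpha-1}.\]
Writing $L=\partial^2\lambda^\eps$, we obtain $\partial_j\partial_lG_{im}=L_{jl}\,g^\eps_{im}+O(\eps^{2\alpha-2})$. We substitute this in \eqref{lin} and contract in $i,m$ using $g^\eps$. This gives
\[(n-2)L+(\tr L)\,g^\eps=O(\eps^{2\alpha-2}).\]
A second contraction bounds $\tr L$, and since $n\geq3$ it follows that $L=O(\eps^{2\alpha-2})$. Lemma~\ref{reg}(ii) shows that $\lambda$, and hence $\vfi$, is in $C^{1,2\alpha-1}_{\rm loc}$.
\end{proof}

Near a given compact subset of $M$, and for small $\eps$, we now consider the smooth immersion $u_\eps=J_\eps u$, its induced metric $g_\eps$, and the smooth metric
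\[g^0_\eps=e^{2\vfi_\eps}g,\qquad\vfi_\eps=J_\eps\vfi.\]
We apply the notation of Section~2 with $f=u_\eps$ and $g^0=g^0_\eps$, usually omitting the index $\eps$. In particular, $\nabla$ and $F$ belong to $g_\eps$, while $\nabla^0$ and $F^0$ belong to $g^0_\eps$, and $\xi$ is the $g^0_\eps$-gradient of $\vfi_\eps$.

\begin{lemma}\label{approx}
The metrics $g_\eps$ and $g_\eps^0$ are bounded in $C^1$, and
\begin{equation}\label{sizes}
g_\eps-g^0_\eps=O(\eps^{2\alpha}),\qquad\theta=O(\eps^{2\alpha-1}),\qquad F,\ F^0,\ \nabla\xi=O(\eps^{2\alpha-2}).
\end{equation}
Moreover, $\xi$ and the form $S$ in \eqref{conf} are bounded in $C^{0,2\alpha-1}$.
\end{lemma}

\begin{proof}
Let $\tilde g=e^{2\vfi}g$, which is of class $C^{1,2\alpha-1}$ by Lemma~\ref{factor}. By \eqref{std}, $\|g^0_\eps-\tilde g\|_j\lesssim\eps^{2\alpha-j}$ for $j=0,1$. We claim that the same holds for $g_\eps-\tilde g$. Write $u^a=u^{\eps,a}$. Then
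\[du_\eps=\sum_a\zeta_a\,du^a+\sum_a(u^a-u)\,d\zeta_a.\]
The second sum has $C^j$ norm $O(\eps^{1+\alpha-j})$ for $j=0,1$, and so does its contribution to $g_\eps$. The contribution of the first sum alone is
\[\sum_a\zeta_a\la du^a,du^a\ra-\frac12\sum_{a,b}\zeta_a\zeta_b\la du^a-du^b,du^a-du^b\ra .\]
Here $\|\la du^a,du^a\ra-\tilde g\|_j\lesssim\eps^{2\alpha-j}$, by Lemma~\ref{reg}(i) and \eqref{std}, while $\|du^a-du^b\|_j\lesssim\eps^{\alpha-j}$. This proves the claim, and with it the $C^1$ bounds and the first two estimates in \eqref{sizes}.

The estimate for $F$ follows from the Gauss equation and $\|u_\eps\|_2\lesssim\eps^{\alpha-1}$. The remaining assertions follow from \eqref{conf}, since $\|\vfi_\eps\|_{2\alpha}\lesssim1$ and $\|\vfi_\eps\|_2\lesssim\eps^{2\alpha-2}$.
\end{proof}

In codimension one, with $M$ oriented, let $N=N_\eps$ be the oriented unit normal of $u_\eps$. It is a smooth function of $du_\eps$, so that, for small $\eps\leq\eta$,
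\begin{equation}\label{N}
\|N_\eta\|_\alpha\lesssim1,\qquad\|N_\eta\|_j\lesssim\eta^{\alpha-j}\quad(j=1,2).
\end{equation}
By interpolation between $C^0$ and $C^{0,\alpha}$ we also have
\begin{equation}\label{diff}
\|N_\eta-N_\eps\|_s+\|du_\eta-du_\eps\|_s\lesssim\eta^{\alpha-s}\qquad(0\leq s\leq\alpha).
\end{equation}
The quartic density mentioned in the Introduction is the $3$-form
\[q=\tr(\theta\wedge F)=\la h\wedge\theta\wedge h\ra=O(\eps^{4\alpha-3}).\]
The next lemma shows that it is the only significant part of $T$, and gives the identity by which we shall control it.

\begin{lemma}\label{ident}
Suppose that $k=1$ and that $M$ is oriented. Then there is a $2$-form $\mu$ such that
\begin{equation}\label{Tq}
T=q+d\mu+O(\eps^{2\alpha-1}).
\end{equation}
Moreover,
\begin{equation}\label{key}
qN=-dD+du_\eps\wedge dK-B\wedge dN+O(\eps^{3\alpha-2}),
\end{equation}
where:
\begin{itemize}
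\item $D$ is an $\Rr^{n+1}$-valued $2$-form, with $\la N,D\ra=0$ and $D=O(\eps^{3\alpha-2})$;
\item $K=\la W,dN\ra$, where the $\Rr^{n+1}$-valued function $W$ is bounded in $C^{0,2\alpha-1}$;
\item $B$ is a $2$-form with values in $\operatorname{End}(\Rr^{n+1})$, bounded in $C^{0,2\alpha-1}$, with $\la N,B\,\cdot\,\ra=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{conf} we replace $\nabla^0$ by $\nabla$, and $g^0$ by $g_\eps$. By Lemma~\ref{approx} the errors are $O(\eps^{2\alpha-1})$ and $O(\eps^{4\alpha-2})$ respectively. As $\alpha>1/2$, we obtain
\begin{equation}\label{F0}
F^0=-I\wedge\la\nabla\xi,\cdot\,\ra-\nabla\xi\wedge\la I,\cdot\,\ra+S+O(\eps^{2\alpha-1}).
\end{equation}
Since $\theta\wedge I=0$, it follows that
\[\tr(\theta\wedge F^0)=-\la I\wedge\theta\wedge\nabla\xi\ra+O(\eps^{2\alpha-1}).\]
Let $\mu=\la I\wedge\nabla^0\xi\ra$. Using $d^\nabla I=0$ and $\nabla=\nabla^0+\theta$, we find
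\[d\mu=-\la I\wedge F^0\xi\ra-\la I\wedge\theta\wedge\nabla^0\xi\ra .\]
By the first Bianchi identity, the first term on the right would vanish if it were computed with $g^0$. It is therefore $O(\eps^{4\alpha-2})$. Replacing $\nabla^0\xi$ by $\nabla\xi$ in the second term produces an error of the same size. Thus $\tr(\theta\wedge F^0)=d\mu+O(\eps^{2\alpha-1})$. The cubic term in \eqref{T} is $O(\eps^{6\alpha-3})$, and \eqref{Tq} follows.

Now let $Z=\theta\wedge h$ and $D=du_\eps(Z)$. Since $h=O(\eps^{\alpha-1})$, the form $D$ has the stated properties. By \eqref{gc} and \eqref{th},
\[d^\nabla Z=(F-F^0+\theta\wedge\theta)\wedge h=-F^0\wedge h+O(\eps^{5\alpha-3}).\]
Let $K=\la\xi,h\ra=\la W,dN\ra$, where $W=du_\eps(\xi)$. The Codazzi equation gives $dK=\la\nabla\xi\wedge h\ra$. Using \eqref{F0}, the relation $\la I\wedge h\ra=0$ and the inequality $5\alpha-3>3\alpha-2$, we get
\[d^\nabla Z=I\wedge dK-S\wedge h+O(\eps^{3\alpha-2}).\]
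Finally, let $B=du_\eps\circ S\circ du_\eps^+$, where $du_\eps^+$ is the left inverse of $du_\eps$ which annihilates $N$. Then $du_\eps(S\wedge h)=B\wedge dN$. Since $\la h\wedge Z\ra=q$, formula \eqref{gf} yields \eqref{key}. The bounds on $W$ and $B$ follow from Lemma~\ref{approx} and $\|du_\eps\|_\alpha\lesssim1$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Lemma~\ref{factor}.

To prove (ii), we may assume that $n\geq4i$. Let $U$ be a smoothly embedded closed ball of dimension $4i$ in $M$. By (A) and (B), $P_i^\perp(g^0_\eps)=P_i^\perp(g)$ and $P_i^\perp(g_\eps)=0$. Hence, by \eqref{TQ} with $Q=P_i^\perp$, and by \eqref{sizes},
\[\Big|\int_UP_i^\perp(g)\Big|=\Big|\int_{\partial U}T_Q\Big|\lesssim\eps^{2\alpha-1+(2i-1)(2\alpha-2)}=\eps^{4i\alpha-4i+1}.\]
This tends to $0$ if $\alpha>1-\frac1{4i}$. As $U$ is arbitrary, (ii) follows.

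Suppose from now on that $k=1$ and $\alpha>2/3$. Since (iii) is local, we may assume that $M$ is oriented. We claim that, for any closed oriented three-dimensional submanifold $\Sigma$ of $M$,
\begin{equation}\label{claim}
\int_\Sigma T\to0\qquad\text{as }\eps\to0.
\end{equation}
Given this, the argument just used proves (iii), with $\Sigma$ the boundary of a four-dimensional ball. (If $n=3$ there is nothing to prove in (iii).) For (iv) we take $\Sigma=M$. By (A) and (B),
\[\Phi(g)=\Phi(g^0_\eps)-\Phi(g_\eps)=\frac1{16\pi^2}\int_MT\qquad\text{in }\Rr/\Zz,\]
so that \eqref{claim} implies $\Phi(g)=0$.

It remains to prove \eqref{claim}. In what follows all functions and forms are restricted to $\Sigma$. Because $\alpha>2/3$, we can choose exponents $\sigma$ and $\beta$ with
\begin{equation}\label{exp}
1-\alpha<\sigma<2\alpha-1,\qquad1-\alpha+\sigma<\beta<\alpha.
\end{equation}
Then $\tau=\alpha+\beta-1-\sigma$ is positive, $\sigma<\beta$, and $\beta>2-2\alpha$. Define
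\[\Lambda_\eps=\sup\Big\{\Big|\int_\Sigma\chi\,q\Big|:\ \chi\in C^{0,\beta}(\Sigma),\ \|\chi\|_\beta\leq1\Big\},\]
which is finite for each $\eps$, since $q$ is smooth. In view of \eqref{Tq}, it suffices to show that $\Lambda_\eps\to0$.

We first consider test functions which live at a single scale. Let $\eta\geq\eps$ be small, and let $\psi$ be a smooth function on $\Sigma$ with
\begin{equation}\label{psi}
\|\psi\|_\beta\lesssim1,\qquad\|\psi\|_j\lesssim\eta^{\beta-j}\quad(j=1,2).
\end{equation}
We shall prove that
\begin{equation}\label{one}
\Big|\int_\Sigma\psi\,q\Big|\lesssim\eta^\tau+\eta^{2\alpha-\beta}\Lambda_\eps+\big(\eta^{\alpha+\beta-1}+\|\psi\|_0\,\eta^{\alpha-1}\big)\eps^{3\alpha-2}.
\end{equation}
Put $V=\psi N_\eta$. Since $N_\eta$ and $N=N_\eps$ are unit vectors,
\[\psi=\la V,N\ra+\frac12\,\psi\,|N_\eta-N|^2.\]
By \eqref{diff}, the last term has $C^{0,\beta}$ norm $O(\eta^{2\alpha-\beta})$. It therefore contributes $O(\eta^{2\alpha-\beta}\Lambda_\eps)$ to the integral in \eqref{one}. For the first term, \eqref{key} and Stokes' theorem give
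\begin{align*}
\int_\Sigma\la V,N\ra\,q&=\int_\Sigma\la dV\wedge D\ra+\int_\Sigma\la dV\wedge du_\eps\ra\wedge K-\int_\Sigma\la V,B\wedge dN\ra+O(\|\psi\|_0\,\eps^{3\alpha-2})\\
&=\mathcal I_1+\mathcal I_2-\mathcal I_3+O(\|\psi\|_0\,\eps^{3\alpha-2}).
\end{align*}

As $\la N,D\ra=0$, we have
\[\la dV\wedge D\ra=d\psi\wedge\la N_\eta-N,D\ra+\psi\,\la dN_\eta\wedge D\ra.\]
Hence, by \eqref{N}, \eqref{diff} and \eqref{psi},
\[|\mathcal I_1|\lesssim\big(\eta^{\alpha+\beta-1}+\|\psi\|_0\,\eta^{\alpha-1}\big)\eps^{3\alpha-2}.\]

For $\mathcal I_2$ we use that $N_\eta$ is normal to $u_\eta$. Differentiating $\la V,du_\eta\ra=0$ gives $\la dV\wedge du_\eta\ra=0$, and therefore
\[\mathcal I_2=\int_\Sigma\la dV\wedge(du_\eps-du_\eta)\ra\wedge\la W,dN\ra .\]
Since $\beta<\alpha$, \eqref{N} and \eqref{psi} imply that $\|dV\|_0\lesssim\eta^{\beta-1}$ and $\|dV\|_1\lesssim\eta^{\beta-2}$, whence $\|dV\|_\sigma\lesssim\eta^{\beta-1-\sigma}$. Together with \eqref{diff}, this gives
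\[\|\la dV\wedge(du_\eps-du_\eta)\ra\|_\sigma\lesssim\eta^{\alpha+\beta-1-\sigma}=\eta^\tau .\]
By \eqref{exp}, $W$ is bounded in $C^{0,\sigma}$ and $\sigma+\alpha>1$. As $\|N\|_\alpha\lesssim1$, Lemma~\ref{reg}(iii) shows that $|\mathcal I_2|\lesssim\eta^\tau$.

Finally, $\la N,B\,\cdot\,\ra=0$, so that $\la V,B\,\cdot\,\ra=\psi\la N_\eta-N,B\,\cdot\,\ra$. This form has $C^{0,\sigma}$ norm $O(\eta^{\alpha-\sigma})$, and Lemma~\ref{reg}(iii) gives $|\mathcal I_3|\lesssim\eta^{\alpha-\sigma}\leq\eta^\tau$. This proves \eqref{one}.

Now let $\chi$ be any function with $\|\chi\|_\beta\leq1$, and let $\delta>\eps$ be small. Put $\eta_l=2^{-l}\delta$, and choose $m$ so that $\eps\leq\eta_m<2\eps$. Using the regularization operator on $\Sigma$, we write
\[\chi=\sum_{l=0}^m\psi_l+(\chi-J_{\eta_m}\chi),\qquad\psi_0=J_\delta\chi,\qquad\psi_l=J_{\eta_l}\chi-J_{\eta_{l-1}}\chi\quad(l\geq1).\]
By \eqref{std}, each $\psi_l$ satisfies \eqref{psi} with $\eta=\eta_l$. Also $\|\psi_0\|_0\lesssim1$, and $\|\psi_l\|_0\lesssim\eta_l^\beta$ for $l\geq1$. The remainder is $O(\eps^\beta)$, so its integral against $q$ is $O(\eps^{4\alpha-3+\beta})$. This is $O(\eps^{2\alpha-1})$, because $\beta>2-2\alpha$.

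The exponents $\tau$, $2\alpha-\beta$ and $\alpha+\beta-1$ are all positive. We may thus sum \eqref{one} over $l$ and take the supremum over $\chi$, to obtain
\[\Lambda_\eps\leq C\big(\delta^\tau+\delta^{2\alpha-\beta}\Lambda_\eps+\delta^{\alpha-1}\eps^{3\alpha-2}+\eps^{2\alpha-1}\big),\]
with $C$ independent of $\eps$ and $\delta$. If $\delta$ is so small that $C\delta^{2\alpha-\beta}\leq1/2$, then the second term can be absorbed in the left-hand side. Since $3\alpha-2>0$, it follows that $\limsup_{\eps\to0}\Lambda_\eps\leq2C\delta^\tau$. Letting $\delta\to0$, we conclude that $\Lambda_\eps\to0$. This proves \eqref{claim}, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $\alpha<1$. The statement on $\Rr P^3$ follows from (D) and Theorem~\ref{main}(iv). On $\mathbb CP^2$ the form $P_1$ is invariant under the isometry group and has integral $3$. It therefore vanishes nowhere, and Theorem~\ref{main}(iii) applies.

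On a closed oriented three-manifold, the set of metrics with $\Phi\neq0$ is open. If it were not dense, then $\Phi$ would be constant on a non-empty open set of metrics, and by (C) all of these would be locally conformally flat. This is impossible, since an arbitrarily small perturbation makes the Cotton tensor non-zero at some point. Theorem~\ref{main}(iv) completes the proof.
\end{proof}

\end{document}
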